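\documentclass{amsart}
\usepackage{amssymb}
\title[Wieferich primes of a Drinfeld module]{Density zero for the Wieferich primes of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020: 11G09, 11R58, 11M38}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Subtheorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\begin{document}
\begin{abstract}
Let $\phi$ be a Drinfeld $\FF_q[t]$-module of rank $r$ over a finite separable extension $L$ of $\FF_q(\theta)$, and let $\alpha\in L$ be a non-torsion point. A place $v$ of $L$ is called Wieferich if $\alpha$ has the same order modulo $v$ and modulo $v^2$. We prove that there are only $O(q^{(1-\delta)d})$ Wieferich places of degree $d$, where $\delta>0$ is explicit and depends only on $r$. For the Carlitz module the bound is $O(q^{2d/3})$. Previously it was not known in general that infinitely many places fail to be Wieferich. We also show that the leading coefficient at $1$ of the $P$-adic $L$-series of a Drinfeld module is a unit for almost all $P$, and we prove a density one form of the mod $P$ Leopoldt conjecture for Taelman's units of totally real fields.
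\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The objects under study}

\subsubsection{Wieferich places}
Put $A=\FF_q[t]$ and $K=\FF_q(\theta)$. Let $L/K$ be a finite separable extension. Let $\phi$ be the Drinfeld $A$-module of rank $r\geq 1$ given by
$$\phi_t=\theta+g_1\tau+\dots+g_r\tau^r\qquad(g_i\in L,\ g_r\neq 0,\ \tau x=x^q).$$
For a place $v$ of $L$, write $k_v$ for the residue field and put $\deg v=[k_v:\FF_q]$. Apart from finitely many $v$, the operator $\phi_t$ acts on $k_v$. Its characteristic polynomial $\chi_v\in A$ over $\FF_q$ plays the part of $p-1$ in Fermat's little theorem: we have $\phi_{\chi_v}(\alpha)\equiv 0\bmod v$ for every $v$-integral $\alpha$.

Following Thakur \cite{Thakur} and Caruso--Gazda--Lucas \cite{CGL}, we call $v$ {\em Wieferich in base $\alpha$} if $\alpha$ has the same annihilator in $A$ modulo $v$ as modulo $v^2$. Such a place satisfies
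\begin{equation}\label{eq:Wieferich}
\phi_{\chi_v}(\alpha)\equiv 0\pmod{v^2}.
\end{equation}
Lucas \cite{Lucas} takes (\ref{eq:Wieferich}) as the definition. We shall bound the number of solutions of (\ref{eq:Wieferich}), so our results apply to both definitions.

\subsubsection{The problem and what is known}\label{sss:known}
For a non-torsion base one expects Wieferich places to be very rare. The basic questions are whether infinitely many places are non-Wieferich, and whether almost all are.

For the Carlitz module $C_t=\theta+\tau$ in base $1$, with $q>2$, Angl\`es and Ould Douh \cite[Lemma 7]{AOD} gave a lower bound for the number of non-Wieferich primes of each degree, which answers the first question. For a general Drinfeld module even the first question has been open. Lucas \cite[\S2]{Lucas} obtains infinitely many non-Wieferich primes under either of two unproved hypotheses, one on squarefree values of $\phi_a(\alpha)/\alpha$ and one on congruences modulo cubes of primes. He notes that the Carlitz argument does not extend. Caruso, Gazda and Lucas \cite{CGL} confirm the expected frequency of Wieferich primes on average over Drinfeld modules of large rank. As far as we know, the second question has not been answered for any Drinfeld module and any non-torsion base.

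Over $\ZZ$, Silverman \cite{Silverman} deduced the infinitude of non-Wieferich primes from the $abc$ conjecture. Recent preprints use a determinant method of Matsusaka \cite{Matsusaka} to prove unconditionally that infinitely many primes \cite{Inf}, and indeed more than a third of them \cite{Third}, are non-Wieferich in base $2$. Density zero remains open there.

\subsubsection{An example over $\FF_q[\theta]$}\label{sss:example}
Put $\theta_j=\theta^{q^j}$. For $a\leq b$ put
$$\Pi_{a,b}(t)=\prod_{a\leq i<b}(t-\theta_i),\qquad
\Sigma_{a,b}(t)=\sum_{a\leq j<b}\Pi_{j+1,b}(t).$$
By \cite{Thakur}, a prime $P$ of degree $d$ is Wieferich for the Carlitz module in base $1$ if and only if it divides $\Sigma_{0,d}(\theta)$. This polynomial has degree about $q^d/(q-1)$. Counting its factors can therefore exclude no more than a fixed proportion of the primes.

Now write $d=D+m$, and raise $\Sigma_{0,d}(\theta)$ to the power $q^k$, where $0\leq k<D$. Since $\theta_{d+j}\equiv\theta_j$ modulo $P$, a Wieferich prime satisfies
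\begin{equation}\label{eq:example}
\Big(\Sigma_{0,k}+\Pi_{0,k}\big(\Sigma_{D,d}+\Pi_{D,d}\Sigma_{k,D}\big)\Big)\Big|_{t=\theta_k}\equiv 0\pmod P .
\end{equation}
The large powers $\theta_D,\dots,\theta_{d-1}$ occur only through the two polynomials $\Sigma_{D,d}$ and $\Pi_{D,d}$, which do not depend on $k$ and have degree at most $m$ in $t$. Treat their coefficients as unknowns. Then (\ref{eq:example}) is an interpolation problem, consisting of $D$ linear conditions on about $2m$ unknowns. For $m$ near $d/3$ it can be solved modulo $P$ only if $P$ divides certain determinants of degree $O(dq^{2d/3})$. The difficulty is to show that these determinants do not all vanish.

\subsection{The density theorem}

\begin{Subtheorem}\label{thm:intro}
Let $\alpha\in L$ be non-torsion for $\phi$, and put
$$\delta_r=\frac{1}{1+r\binom{2r}{r}}.$$
The number of places of $L$ of degree $d$ which satisfy (\ref{eq:Wieferich}) is $O(q^{(1-\delta_r)d})$. In particular, the Wieferich places in base $\alpha$ have density zero.
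\end{Subtheorem}
\noindent Thus $\delta_1=1/3$ and $\delta_2=1/13$. The implied constant depends on $L$, $\phi$ and $\alpha$. The theorem is contained in Corollary~\ref{cor:Fermat} to our main result, Theorem~\ref{thm:main}. It extends at once to arbitrary coefficient rings, as explained in \S\ref{ss:remarks}.

\subsubsection{Further consequences}
Theorem~\ref{thm:main} also yields the following statements. In each of them the exceptional primes of degree $d$ number $O(q^{(1-\delta)d})$ for some $\delta>0$.
\begin{enumerate}
\item The Fermat quotients of independent points fail to satisfy any given homogeneous polynomial relation (Corollary~\ref{cor:Fermat}).
\item For every Drinfeld module with coefficients in $\FF_q[\theta]$, the leading coefficient at $1$ of the $P$-adic $L$-series is a $P$-adic unit (Corollary~\ref{cor:L}).
\item For a totally real extension of $K$, the Fermat quotient maps Taelman's units modulo $P$ isomorphically onto the integers modulo $P$ (Corollary~\ref{cor:reg}).
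\end{enumerate}
The third statement is a density one analogue of the mod $p$ Leopoldt conjecture for number fields, considered by Gras \cite{Gras} and by B\"ockle, Guiraud, Kalyanswamy and Khare \cite{BGKK}.

\subsubsection{Outline of the method}
In general, $\Pi_{a,b}$ and $\Sigma_{a,b}$ are replaced by products of matrices attached to a $t$-motive, and the unknowns by a linear functional on a space of polynomials in the matrix entries. Suppose that the interpolation problem has a solution in generic characteristic. Twisting by Frobenius gives further solutions, and together they cut out a twist-stable space of polynomials of small height. A count of zeros shows that this space is graded in its top degree. An expansion at $t=\infty$ then shows that it contains polynomials which cannot vanish on a Frobenius matrix.

\subsubsection{Relationship to earlier techniques}
Regarding a product taken degree by degree as a function of two variables, and testing it along the graphs of the powers of Frobenius, is a technique of Anderson \cite{AndersonStick,AndersonCatalan}. Zeros at the twists of $\theta$ are also the mechanism of the linear independence criterion of \cite{ABP}. Counting points by means of an auxiliary function of small degree goes back to Stepanov, and the stabilization argument of \S\ref{ss:stable} is modeled on Shidlovskii's lemma. The passage from linear to algebraic independence in \S\ref{s:gen} is familiar from difference Galois theory, as in \cite{Papanikolas}. We give direct proofs of what we need of these ideas.

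\subsection{Plan of the paper}
In \S\ref{s:Frob} we introduce the Frobenius matrices and express Fermat quotients in terms of them. In \S\ref{s:gen} we prove that certain generating functions are algebraically independent. In \S\ref{s:interp} we pose the interpolation problem and prove a zero estimate for it. In \S\ref{s:main} we state the main result, deduce its corollaries, and prove it by reducing the interpolation problem modulo $v$.

\section{Frobenius matrices and Fermat quotients}\label{s:Frob}
The matrices defined here describe an extension of the $t$-motive of $\phi$, in the sense of \cite{AndersonMotives}. We use only their explicit form.

\subsection{Standing data and notation}

\subsubsection{Fields and twists}
Let $p$ be the characteristic and let $\Omega$ be an algebraic closure of $L$. Put
$$E=\Omega(t),\qquad \hat E=\Omega((1/t)).$$
We write $\deg$ for the degree in $t$ on $\hat E$. The degree of a vector or matrix is the largest degree of an entry. For $j\in\ZZ$, the twist $f\mapsto f^{(j)}$ is the automorphism of $\hat E$ which raises coefficients to the power $q^j$. It preserves $E$ and $\deg$. The elements $\theta_j=\theta^{q^j}$ are distinct. We let $\tau$, and hence $\phi_t$, act on $\hat E$ through the twist.

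\subsubsection{The points $\alpha_j$ and the automorphism $\sigma$}
Fix a row $\alpha=(\alpha_1,\dots,\alpha_s)$ of elements of $L$ which are {\em independent}. By this we mean that $\sum e_j(\alpha_j)\neq 0$ whenever the $e_j$ are endomorphisms of $\phi$ over $\Omega$, not all zero. A single point is independent if it is non-torsion, since the kernel of a nonzero endomorphism is a finite $A$-module.

Fix also an automorphism $\sigma$ of $L/K$ which fixes each $g_i$ and permutes the $\alpha_j$. Write $\sigma\alpha=\alpha\pi$, where $\pi$ is a permutation matrix. The case $\sigma=1$ suffices for everything except Corollary~\ref{cor:reg}.

\subsubsection{Places}
Let $\OO_v\subset L$ be the valuation ring of $v$. We say that $v$ has {\em type $(d,\sigma)$} if $\deg v\geq d$ and $x^{q^d}\equiv\sigma x\bmod v$ for all $x\in\OO_v$. Type $(d,1)$ just means degree $d$.

We call $v$ {\em good} if it is unramified over $K$ and if $\theta$, $g_r^{-1}$, the $g_i$ and the $\alpha_j$ lie in $\OO_v$. All but finitely many places are good. Let $\partial$ be the extension of $d/d\theta$ to $L$. At a good place $\partial$ preserves $\OO_v$ and induces a $k_v$-linear isomorphism $v/v^2\to k_v$.

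\subsection{Products of twisted matrices}

\subsubsection{Definitions}
For a commutative ring $B$, let $\GG(B)$ be the monoid of pairs $x=(F,U)$, where $F$ is an $r\times r$ matrix and $U$ is an $r\times s$ matrix over $B$, with the product
$$(F,U)(F',U')=(FF',U+FU').$$
Let $\Theta$ be the $r\times r$ matrix whose first $r-1$ rows are the last $r-1$ rows of the identity and whose last row is
$$g_r^{-1}(t-\theta,\,-g_1,\dots,-g_{r-1}).$$
Let $\Xi$ be the $r\times s$ matrix whose last row is $-g_r^{-1}\alpha$ and whose other rows vanish. Put
$$\Phi=(\Theta,\Xi),\qquad \Phi'=(\Theta,\Xi\pi).$$
For $a\leq b$ put
$$\Phi_{a,b}=(\Theta_{a,b},\Xi_{a,b})=\Phi^{(b-1)}\cdots\Phi^{(a+1)}\Phi^{(a)},$$
and define $\Phi'_{a,b}$ in the same way. Note that $\det\Theta_{a,b}$ is a nonzero constant times $\prod_{a\leq j<b}(t-\theta_j)$. At a good place of type $(d,\sigma)$ we have
\begin{equation}\label{eq:period}
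\Phi_{d,d+k}\equiv\Phi'_{0,k}\pmod v\qquad(k\geq 0).
\end{equation}
We call $\Phi_{0,d}\bmod v$ the {\em Frobenius matrix} at such a place.

\begin{Lemma}\label{lem:growth}
For all $a\in\ZZ$ and $n\geq 0$ we have
$$\deg\Phi_{a,a+n}\leq \frac nr+1,\qquad \deg\Theta_{a,a+n}^{-1}\leq-\frac nr+1.$$
If $v$ is good of type $(d,\sigma)$ and $F=\Theta_{0,d}\bmod v$, then the map $Z\mapsto FZ-Z\pi$ is bijective on $r\times s$ matrices over $k_v(t)$.
\end{Lemma}
\begin{proof}
The matrix $\Theta_{0,n}$ sends $(z_0,\dots,z_{r-1})$ to $(z_n,\dots,z_{n+r-1})$, where
$$g_r^{q^j}z_{j+r}=(t-\theta_j)z_j-\sum_{0<i<r}g_i^{q^j}z_{j+i}.$$
For $0\leq j<r$, induction shows that $z_{j+r}$ has degree one in $t$. The coefficient of $t$ is $g_r^{-q^j}z_j$ plus a combination of $z_0,\dots,z_{j-1}$. Hence $\deg\Theta_{0,n}\leq 1$ for $n\leq r$, and $t^{-1}\Theta_{0,r}$ lies in $\GL_r(L[[1/t]])$, and even in $\GL_r(\OO_v[[1/t]])$ for good $v$. Also $\deg\Theta^{-1}\leq 0$. Grouping the factors in blocks of $r$ gives the bounds for $\Theta_{a,a+n}^{\pm1}$. The bound for $\Xi_{a,a+n}=\sum_{a\leq j<a+n}\Theta_{j+1,a+n}\Xi^{(j)}$ follows.

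Suppose that $FZ=Z\pi$, and choose $n\geq1$ with $\pi^n=1$. Then $F^{nr}Z=Z$. By (\ref{eq:period}) we have $F^{nr}=\Theta_{0,nrd}\bmod v$, and this matrix raises degrees by exactly $nd$. So $Z=0$.
\end{proof}

\subsection{Fermat quotients}
Define a row vector $\lambda$ of length $r$ and scalars $\beta_j$ by
$$\lambda=\Big(1,\ \partial g_1-g_1\frac{\partial g_r}{g_r},\ \dots,\ \partial g_{r-1}-g_{r-1}\frac{\partial g_r}{g_r}\Big),\qquad
\beta_j=\partial\alpha_j-\alpha_j\frac{\partial g_r}{g_r}.$$
A subscript $j$ on an $r\times s$ matrix indicates its $j$th column.

\begin{Lemma}\label{lem:quotient}
Let $v$ be good of type $(d,\sigma)$, with Frobenius matrix $(F,U)$. Let $a\in A$ be such that $\phi_a(\alpha_j)\equiv0\bmod v$ for all $j$. Then there is an $r\times s$ matrix $H$ over $k_v[t]$ such that
$$H\pi=FH+aU,\qquad \partial(\phi_a(\alpha_j))\equiv(\lambda H_j+\beta_ja)\big|_{t=\theta}\pmod v .$$
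\end{Lemma}
\begin{proof}
Write $a=\sum a_nt^n$ and put $h_j=\sum_na_n\sum_{i<n}\phi_{t^i}(\alpha_j)t^{n-1-i}\in\OO_v[t]$. A telescoping sum gives
\begin{equation}\label{eq:h}
(t-\theta)h_j-\sum_{i=1}^rg_ih_j^{(i)}=a\alpha_j-\phi_a(\alpha_j).
\end{equation}
Let $H$ be the reduction of the matrix with $j$th column $(h_j,h_j^{(1)},\dots,h_j^{(r-1)})$. By (\ref{eq:h}) we have $H^{(1)}=\Theta H+a\Xi$, whence $H^{(d)}=FH+aU$. On the other hand $H^{(d)}=H\pi$, because $\sigma$ permutes the $h_j$ as it does the $\alpha_j$.

Now apply $\partial$ to the coefficients in (\ref{eq:h}), noting that it kills $q$th powers, and put $t=\theta$. We obtain
$$\partial(\phi_a(\alpha_j))=\Big(a\,\partial\alpha_j+h_j+\sum_{i=1}^r(\partial g_i)h_j^{(i)}\Big)\Big|_{t=\theta}.$$
It remains to eliminate $h_j^{(r)}$, using (\ref{eq:h}) modulo $v$ at $t=\theta$.
\end{proof}

\begin{Lemma}\label{lem:ell}
Define polynomials in the entries of $(F,U)$ by
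$$\ell_j(F,U)=\lambda\adj(1-F)U_j+\beta_j\det(1-F).$$
For every good place $v$ of degree $d$ there is $c\in k_v^\times$ such that
$$\ell_j(\Phi_{0,d})\big|_{t=\theta}\equiv c\,\partial(\phi_{\chi_v}(\alpha_j))\pmod v\qquad(1\leq j\leq s).$$
\end{Lemma}
\begin{proof}
Let $(F,U)=\Phi_{0,d}\bmod v$. We first recall why $\det(1-F)=c\chi_v$ with $c\in k_v^\times$ (compare \cite{Gekeler}). Consider the $A$-linear endomorphism $z\mapsto z^{(1)}-\Theta z$ of $k_v[t]^r$. Eliminating all coordinates but the first identifies its cokernel with that of $t-\phi_t$ on $k_v[t]$. So its determinant is a nonzero constant times $\chi_v$. After extension of scalars from $A$ to $k_v[t]$ it becomes the map
$$(z_j)_{j\in\ZZ/d}\mapsto(z_{j+1}-\Theta^{(j)}z_j)_{j\in\ZZ/d},$$
whose determinant is $\pm\det(1-F)$. This proves the assertion.

Apply Lemma~\ref{lem:quotient} with $\sigma=1$ and $a=\chi_v$. From $(1-F)H=\chi_vU$ we get $\adj(1-F)U=cH$, and the result follows.
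\end{proof}

\section{Independence of generating functions}\label{s:gen}
The result of this section, Theorem~\ref{thm:indep}, is the only place where we use the independence of the $\alpha_j$.

\subsection{Preliminaries}

\subsubsection{The matrix $Y$}
Put
$$y_j=\sum_{n\geq0}\phi_{t^n}(\alpha_j)t^{-n-1}\in L[[1/t]],$$
and let $Y$ be the $r\times s$ matrix with $j$th column $(y_j,y_j^{(1)},\dots,y_j^{(r-1)})$. Since $(t-\phi_t)y_j=\alpha_j$, we have
\begin{equation}\label{eq:Y}
Y^{(1)}=\Theta Y+\Xi .
\end{equation}

The next lemma is the part of the Dieudonn\'e--Manin slope decomposition that we need. {\em Semilinear} refers to the twist $f\mapsto f^{(1)}$.

\begin{Lemma}\label{lem:slope}
Let $V=V'\oplus V''$ be a finite-dimensional $\hat E$-space, with a semilinear bijection $\sT$ preserving both summands. Let $\mu'<\mu''$, and suppose that, uniformly for $n\geq0$,
\begin{align*}
\deg \sT^nx&\leq\deg x+n\mu'+O(1)&&(x\in V'),\\
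\deg \sT^{-n}x&\leq\deg x-n\mu''+O(1)&&(x\in V'').
\end{align*}
If $X\subset V$ is a subspace with $\sT X=X$, then $X=(X\cap V')\oplus(X\cap V'')$.
\end{Lemma}
\begin{proof}
Let $X''$ be the projection of $X$ to $V''$, and choose a linear section $\iota:X''\to X$. For $x\in X''$, the vector $\sT^n\iota(\sT^{-n}x)$ lies in $X$ and has $V''$-component $x$. Its $V'$-component has degree at most $\deg x-n(\mu''-\mu')+O(1)$. Since $X$ is closed, $x\in X$.
\end{proof}

\begin{Lemma}\label{lem:linear}
The entries of $Y$ together with $1$ are linearly independent over $E$.
\end{Lemma}
\begin{proof}
Otherwise $\sum_{i<r}\sum_{j,a}c_{ija}t^ay_j^{(i)}\in\Omega[t]$ for some $c_{ija}\in\Omega$, not all zero. Put $Q_j=\sum_{i,a}c_{ija}\tau^i\phi_{t^a}$. The $Q_j$ are not all zero, because the operators $\tau^i\phi_{t^a}$ have distinct degrees. Extracting the coefficients of the negative powers of $t$, we find that $(Q_j)$ belongs to the left $\Omega\{\tau\}$-module
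$$I=\Big\{(Q_j)\in\Omega\{\tau\}^s\ \Big|\ \sum_jQ_j(\phi_a(\alpha_j))=0\text{ for all }a\in A\Big\}.$$
The rest is the usual argument of Kolchin type. Discard indices until $I\neq0$ but no nonzero element of $I$ has a vanishing coordinate. Then $I$ embeds in $\Omega\{\tau\}$, whose left ideals are principal, so $I$ is free on one generator $(Q_j)$. As $\Omega$ is perfect, some $Q_j$ has nonzero constant term, for otherwise we could divide the generator by $\tau$.

Since $(Q_j\phi_t)\in I$, there is $\psi_t\in\Omega\{\tau\}$ with $Q_j\phi_t=\psi_tQ_j$ for all $j$. It has degree $r$ and constant term $\theta$. Thus it defines a Drinfeld module $\psi$, and the $Q_j$ are isogenies $\phi\to\psi$. There exists an isogeny $\psi\to\phi$ (see \cite[\S4.7]{Goss}). Composing with it gives nonzero endomorphisms $e_j$ with $\sum e_j(\alpha_j)=0$, contrary to hypothesis.
\end{proof}

\begin{Theorem}\label{thm:indep}
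The entries of $Y$ are algebraically independent over $E$.
\end{Theorem}
\begin{proof}
Let $Z$ be an $r\times s$ matrix of indeterminates. Suppose that $n$ is the least degree of a nonzero $f\in E[Z]$ with $f(Y)=0$. By Lemma~\ref{lem:linear}, $n\geq2$. Let $X$ be the space of all such relations of degree at most $n$. By (\ref{eq:Y}), $X$ is carried onto itself by $f\mapsto f^{(1)}(\Theta Z+\Xi)$.

Let $\tilde X$ be the $\hat E$-span of the polynomials $f(Z+Y)$ with $f\in X$. It is carried onto itself by $f\mapsto f^{(1)}(\Theta Z)$. By Lemma~\ref{lem:growth} we may apply Lemma~\ref{lem:slope}, with $V''$ the forms of degree $n$, $V'$ the polynomials of lower degree, $\mu''=n/r$ and $\mu'=(n-1)/r$. By the minimality of $n$, passage to the part of degree $n$ is injective on $X$, and hence on $\tilde X$. So $\tilde X\cap V'=0$. Therefore $f(Z+Y)$ is homogeneous of degree $n$ for every $f\in X$.

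As $n\geq 2$, the partial derivatives of $f$ vanish at $Y$. By minimality they vanish identically, so $f$ involves only $p$th powers of the variables. Choose $0\neq f\in X$ with as few monomials as possible, and with one coefficient equal to $1$. Apply $d/dt$ to the equation $f(Y)=0$. This gives a relation with fewer monomials, whose coefficients are the derivatives of those of $f$. So the coefficients of $f$ lie in $\Omega(t^p)=E^p$. Then $f$ is the $p$th power of a relation of lower degree, which is absurd.
\end{proof}

\section{An interpolation problem and its zero estimate}\label{s:interp}
No place of $L$ appears in this section. Its main result is Theorem~\ref{thm:zero}.

\subsection{Admissible spaces of polynomials}

\subsubsection{Definition}\label{sss:adm}
We regard polynomials in the entries of $x=(F,U)$ as functions on $\GG$. Let
$$\PP=\bigoplus_{i,j}\PP_{i,j}$$
be a finite-dimensional $\FF_q$-space of such polynomials, where $\PP_{i,j}$ consists of forms of degree $i$ in $F$ and degree $j$ in $U$. Write $\PP_B=\PP\otimes_{\FF_q}B$. We call $\PP$ {\em admissible} if $f(gxg')\in\PP_B$ for all $f\in\PP$, all $\FF_q$-algebras $B$ and all $g,g'\in\GG(B)$. Put
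$$N=\dim\PP,\qquad \kappa=\sum_{i,j}(i+j)\dim\PP_{i,j}.$$
Let $w$ be the largest total degree, and $e$ the largest degree in $U$, which occurs in $\PP$. We always assume that $e\geq1$. We call the component of $f$ of degree $e$ in $U$ its {\em top part}, and its component in $\PP_{0,e}$ its {\em corner}.

If $g$ and $g'$ have square blocks $M$ and $M'$, and $f$ has top part $\bar f$ and corner $W$, then
\begin{equation}\label{eq:top}
f(gxg')\text{ has top part }\bar f(MFM',MU)\text{ and corner }W(MU).
\end{equation}

\subsubsection{Examples}\label{sss:examples}
The polynomials of total degree at most $w$ and degree at most $e$ in $U$, where $w\geq e$, form an admissible space.

For $s=1$, the span of the minors of all sizes $0,\dots,r$ of the matrix $(F\,|\,U)$ is admissible, by the Cauchy--Binet formula and expansion along the last column. For this space $e=1$ and
$$\kappa=\sum_ii\binom ri\binom{r+1}i=r\binom{2r}r .$$

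\subsubsection{Heights}
Fix a basis of $\PP$ consisting of elements of the $\PP_{i,j}$. Degrees in $t$ are taken with respect to this basis. A subspace $X$ of $\PP_E$, or of its dual, has a Pl\"ucker vector whose coordinates are coprime elements of $\Omega[t]$. We call such a vector {\em primitive}, and we call its degree the {\em height} $h(X)$. Clearly $h(X^\perp)=h(X)$.

Let $\bar X$ be the space of top parts of elements of $X\subset\PP_E$. Then
\begin{equation}\label{eq:height}
h(\bar X)\leq h(X).
\end{equation}
Indeed, let $X'$ be the kernel of $X\to\bar X$. One component of the Pl\"ucker vector of $X$ is a nonzero polynomial times the tensor product of the primitive Pl\"ucker vectors of $X'$ and $\bar X$.

\subsection{The interpolation problem}
Fix an admissible space $\PP$, a polynomial $\ell\in\PP_L$ with nonzero corner, and integers $D\geq1$ and $m\geq0$.

\subsubsection{The operators $\sS$ and $\sT$}
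For $f\in\PP_E$ put
$$(\sS f)(x)=f(x\Phi_{0,D}),\qquad(\sT f)(x)=f^{(1)}(\Phi'x\Phi^{-1}),$$
where the twist acts on the coefficients of $f$. Then $\sS$ is a linear bijection and $\sT$ is a semilinear bijection. For $0\leq k\leq D$ put $\Lambda_k=\sS\sT^k\ell$. Explicitly,
\begin{equation}\label{eq:Lambda}
\Lambda_k(x)=\ell^{(k)}(\Phi'_{0,k}\,x\,\Phi_{k,D})\in\PP_{L[t]} .
\end{equation}

\subsubsection{Solutions}
Let $b:\PP\to\Omega[t]$ be $\FF_q$-linear, and extend it $E$-linearly to $\PP_E$. We say that $b$ has {\em size at most $z$} if
$$\deg b(f)\leq(i+j)\frac mr+z\qquad(f\in\PP_{i,j}).$$
We call $b$ a {\em solution} if
\begin{equation}\label{eq:solution}
b(\Lambda_k)\big|_{t=\theta_k}=0\qquad(0\leq k<D).
\end{equation}
These conditions generalize (\ref{eq:example}).

\subsubsection{The polynomials $W_\mu$}
Given $W\in(\PP_{0,e})_B$, write
$$W(U+FZ-Z\pi)=\sum_\mu W_\mu(F,U)Z^\mu,$$
where $Z^\mu$ runs over the monomials in the entries of $Z$. The left side is the value of $W$ at $(1,-Z\pi)\,x\,(1,Z)$, so each $W_\mu$ lies in $\PP_B$. Note that
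\begin{equation}\label{eq:Wmu}
\sum_{|\mu|=e}W_\mu Z^\mu=W(FZ-Z\pi).
\end{equation}

\begin{Theorem}[Zero estimate]\label{thm:zero}
There is a constant $c_0\geq0$, depending only on $r$ and $\PP$, with the following property. If $D>\kappa m+c_0$, then there is a nonzero $W\in(\PP_{0,e})_E$ such that $b(\sS W_\mu)=0$ for all $\mu$ and all solutions $b$ of size at most $w$.
\end{Theorem}
\noindent The remainder of the section is devoted to the proof. Put
$$z_0=w+N(2w+1),\qquad\eta=\frac{\kappa m}r+Nz_0,\qquad c_0=r(\kappa+Nz_0).$$
The hypothesis on $D$ then reads
\begin{equation}\label{eq:hyp}
\eta+\kappa<D/r .
\end{equation}

\subsection{Construction of a stable subspace}\label{ss:stable}
For $z\geq0$, let $J_z$ be the space of $f\in\PP_E$ such that $b(\sS f)=0$ for every solution $b$ of size at most $z$. It decreases as $z$ increases.

\begin{Lemma}\label{lem:stable}
For some $z$ with $w\leq z\leq z_0$ we have $\sT J_z=J_z$.
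\end{Lemma}
\begin{proof}
Let $b$ be a solution of size at most $z$. Define a linear functional $b'$ by
$$b'(f)^{(1)}=(t-\theta_D)^{w+1}\,b\Big(f^{(1)}\big(\Phi'x(\Phi^{(D)})^{-1}\big)\Big).$$
The entries of $\Phi'x(\Phi^{(D)})^{-1}$ are affine functions of $x$. Their coefficients have degree at most $1$, and no finite poles except a simple pole at $\theta_D$. Hence $b'$ maps $\PP$ to $\Omega[t]$ and has size at most $z+2w+1$.

Since $(\Phi^{(D)})^{-1}\Phi_{1,D+1}=\Phi_{1,D}=\Phi_{0,D}\Phi^{-1}$, we have
\begin{equation}\label{eq:shift}
b'(\sS f)^{(1)}=(t-\theta_D)^{w+1}\,b(\sS\sT f)\qquad(f\in\PP_E).
\end{equation}
Take $f=\sT^k\ell$ with $0\leq k<D$. The right side of (\ref{eq:shift}) vanishes at $\theta_{k+1}$. For $k+1<D$ this is because $b$ is a solution, and for $k+1=D$ it is because $b(\Lambda_D)$ is a polynomial. So $b'$ is a solution.

It now follows from (\ref{eq:shift}) that $\sT J_{z+2w+1}\subset J_z$. Among the $N+2$ spaces $J_{w+n(2w+1)}$ with $0\leq n\leq N+1$, two consecutive ones coincide. For the corresponding $z$ we have $\sT J_z\subset J_z$, and equality holds by dimension.
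\end{proof}

\subsubsection{The space $J$}
Fix such a $z$ and put $J=J_z$. Thus $J\subset J_w$. The space $(\sS J)^\perp$ has a basis $b_1,\dots,b_\nu$ consisting of solutions of size at most $z$. By the definition of size,
\begin{equation}\label{eq:wedge}
h(\sS J)\leq\deg(b_1\wedge\dots\wedge b_\nu)\leq\eta .
\end{equation}

\subsection{Structure of the stable subspace}

\begin{Lemma}\label{lem:corner}
Some element of $J$ has nonzero corner.
\end{Lemma}
\begin{proof}
Suppose not. By (\ref{eq:top}), all elements of $\sS J$ have corner zero as well. Hence the span of $b_1,\dots,b_\nu$ contains every functional which depends only on the corner.

Fix $k$ with $0\leq k<D$. The matrix $\Theta_{0,k}$ is invertible at $t=\theta_k$. So by (\ref{eq:top}) and (\ref{eq:Lambda}), the specialization $\Lambda_k(\theta_k)\in\PP_\Omega$ has nonzero corner. Choose $b_0:\PP\to\Omega$, depending only on the corner, which does not kill $\Lambda_k(\theta_k)$. Then $b_0\wedge b_1\wedge\dots\wedge b_\nu=0$. If $b_1,\dots,b_\nu$ remained independent at $t=\theta_k$, then $b_0$ would be a linear combination of their specializations, all of which kill $\Lambda_k(\theta_k)$. This is impossible.

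Thus the nonzero vector $b_1\wedge\dots\wedge b_\nu$ vanishes at the $D$ points $\theta_0,\dots,\theta_{D-1}$. This contradicts (\ref{eq:hyp}) and (\ref{eq:wedge}).
\end{proof}

\begin{Lemma}\label{lem:graded}
The space $\bar J$ of top parts of elements of $J$ is graded by the degree in $F$.
\end{Lemma}
\begin{proof}
For $M\in\GL_r(E)$, define operators on top parts by
$$\sL_Mf=f(MF,MU),\qquad \sR_Mf=f(FM,U),$$
and extend them to exterior powers. The operators $\sL_M$ commute with the operators $\sR_{M'}$, and $\sR_{MM'}=\sR_M\sR_{M'}$. By (\ref{eq:top}), $\sS$ acts on top parts as $\sR_{\Theta_{0,D}}$, and $\sT^k$ acts as $f\mapsto\sL_M\sR_M^{-1}f^{(k)}$ with $M=\Theta_{0,k}$.

Let $\omega$ be a primitive Pl\"ucker vector of $\bar J$. Let $\epsilon$ be the order of vanishing of $\sR_\Theta\omega$ at $t=\theta$. We claim that for every $n\geq1$
\begin{equation}\label{eq:content}
\sR_{\Theta_{0,n}}\omega=\prod_{0\leq k<n}(t-\theta_k)^\epsilon\cdot(\text{a primitive vector}).
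\end{equation}
At a point of $\Omega$ other than $\theta_0,\dots,\theta_{n-1}$ the matrix $\Theta_{0,n}$ is invertible, so the left side does not vanish there. Next let $0\leq k<n$ and $M=\Theta_{0,k}$. Since $\sT J=J$, we have $\sL_M\sR_M^{-1}\omega^{(k)}=c\,\omega$ for some $c\in E^\times$. Both $\omega$ and $\omega^{(k)}$ are primitive, and $M$ is invertible at $\theta_k$, so $c$ is a unit at $\theta_k$. From $\Theta_{0,n}=\Theta_{k+1,n}\Theta^{(k)}M$ we get
$$c\,\sR_{\Theta_{0,n}}\omega=\sR_{\Theta_{k+1,n}}\sL_M\,(\sR_\Theta\omega)^{(k)}.$$
The operator $\sR_{\Theta_{k+1,n}}\sL_M$ is invertible at $\theta_k$, and $(\sR_\Theta\omega)^{(k)}$ has order $\epsilon$ there. This proves (\ref{eq:content}).

Write $\omega=\sum_i\omega_i$, where $\omega_i$ has total degree $i$ in $F$, so that $0\leq i\leq\kappa$. The operators $\sR_M$ preserve this grading. On the part of degree $i$, the matrix of $\sR_M$ consists of forms of degree $i$ in the entries of $M$. Fix $i$ with $\omega_i\neq0$. Lemma~\ref{lem:growth}, applied to $\Theta_{0,n}$ and to its inverse, gives
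$$i\Big(\frac nr-1\Big)\leq\deg\big(\sR_{\Theta_{0,n}}\omega_i\big)-\deg\omega_i\leq i\Big(\frac nr+1\Big).$$
By (\ref{eq:content}) we have $\deg(\sR_{\Theta_{0,n}}\omega_i)\geq n\epsilon$. Letting $n\to\infty$, we find that $i\geq r\epsilon$. Taking instead $n=D$, and using (\ref{eq:height}), (\ref{eq:wedge}) and (\ref{eq:content}), we find that
$$\eta\geq h\big(\overline{\sS J}\big)=\deg\big(\sR_{\Theta_{0,D}}\omega\big)-D\epsilon\geq(i-r\epsilon)\frac Dr-\kappa .$$
By (\ref{eq:hyp}) the integer $i-r\epsilon$ is less than $1$. Hence $i=r\epsilon$.

So $\omega$ is homogeneous. Consequently $\bar J$ is stable under $F\mapsto cF$ for all $c\in\Omega^\times$, which means that it is graded.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:zero}}
By Lemmas~\ref{lem:corner} and~\ref{lem:graded}, there is $f\in J$ whose top part is a nonzero element $W$ of $(\PP_{0,e})_E$.

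Put $\gamma=(1,Y)$ and $\gamma'=(1,Y\pi)$. Equation (\ref{eq:Y}) says that
$$(\gamma^{(1)})^{-1}\Phi\gamma=(\Theta,0)=(\gamma'^{(1)})^{-1}\Phi'\gamma'.$$
For $u\in\PP_{\hat E}$ put
$$u^\natural(x)=u(\gamma'^{-1}x\gamma)=u(F,\,U+FY-Y\pi),\qquad
\sT_0u=u^{(1)}(\Theta F\Theta^{-1},\Theta U).$$
The map $u\mapsto u^\natural$ is a linear automorphism which does not change top parts. It satisfies $\sT(u^\natural)=(\sT_0u)^\natural$. Therefore the space
$$X=\{u\in\PP_{\hat E}\mid u^\natural\in J\otimes_E\hat E\}$$
satisfies $\sT_0X=X$, and it contains an element with top part $W$.

By Lemma~\ref{lem:growth}, for $u$ homogeneous of degree $j$ in $U$ we have
$$\deg\sT_0^{\pm n}u\leq\deg u\pm nj/r+O(1).$$
So Lemma~\ref{lem:slope} applies, with $V''$ the part of degree $e$ in $U$ and $V'$ the part of lower degree. We conclude that $W\in X$, that is,
$$W^\natural=\sum_\mu W_\mu Y^\mu\in J\otimes_E\hat E .$$
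By Theorem~\ref{thm:indep}, the monomials $Y^\mu$ are linearly independent over $E$. Hence every $W_\mu$ lies in $J$, and so in $J_w$. \qed

\section{The non-vanishing theorem}\label{s:main}

\begin{Theorem}\label{thm:main}
Let $\phi$, $\alpha$ and $\sigma$ be as in \S\ref{s:Frob}. Let $\PP$ be admissible, let $\ell\in\PP_L$ have nonzero corner, and put $\delta=1/(1+\kappa)$. Then the number of good places $v$ of type $(d,\sigma)$ such that
\begin{equation}\label{eq:bad}
\ell(\Phi_{0,d})\big|_{t=\theta}\equiv0\pmod v
\end{equation}
is $O(q^{(1-\delta)d})$.
\end{Theorem}
\noindent We first draw three corollaries and make some remarks. The proof occupies \S\S\ref{ss:proof}--\ref{ss:end}.

\begin{Corollary}\label{cor:Fermat}
Let $\alpha_1,\dots,\alpha_s\in L$ be independent, and let $Q\in L[X_1,\dots,X_s]$ be a nonzero form of degree $e\geq1$. There is $\delta>0$, depending only on $r$, $s$ and $e$, such that the number of places $v$ of degree $d$ with
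$$Q\big(\phi_{\chi_v}(\alpha_1),\dots,\phi_{\chi_v}(\alpha_s)\big)\equiv0\pmod{v^{e+1}}$$
is $O(q^{(1-\delta)d})$. For $s=e=1$ one may take $\delta=\delta_r$.
\end{Corollary}
\noindent The case $s=e=1$ is Theorem~\ref{thm:intro}.
\begin{proof}
Take $\sigma=1$ and $\ell=Q(\ell_1,\dots,\ell_s)$, with $\ell_j$ as in Lemma~\ref{lem:ell}. Suppose that $v$ is good and that $Q$ is $v$-integral. Since $\partial$ identifies $v/v^2$ with $k_v$, that lemma shows that the congruence in the statement is equivalent to (\ref{eq:bad}).

The polynomial $\ell$ has total degree at most $re$ and degree at most $e$ in $U$. Its corner is $Q(\lambda U_1,\dots,\lambda U_s)$, which is nonzero because $\lambda\neq0$. So the theorem applies with the first space of \S\ref{sss:examples}. If $s=e=1$, then Cramer's rule expresses $\ell$ as a linear combination of minors of $(F\,|\,U)$, and we may use the second space.
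\end{proof}

\subsubsection{$P$-adic $L$-series}
Let $L=K$ and suppose that the $g_i$ lie in $\FF_q[\theta]$. For a prime $P$, let $L_P(\phi;T)$ be the $P$-adic $L$-series of $\phi$, as in \cite[\S2.1]{CGL}. Let $L_P^*(\phi;1)$ be its leading Taylor coefficient at $T=1$. We quote two facts from \cite[\S2.3]{CGL}.
\begin{itemize}
\item If $\FF_q[\theta]$ has no $\phi$-torsion, there is a nonzero $u\in\FF_q[\theta]$ with the following property. For every $P$ of degree greater than $1$, the value $L_P^*(\phi;1)$ is $P$-integral, and it is a unit unless $P$ is Wieferich in base $u$.
\item For $0\neq h\in\FF_q[\theta]$ and $P\nmid h$, the series $L_P(\phi;T)$ and $L_P(h^{-1}\phi h;T)$ differ by the Euler factors at the primes dividing $h$. The value of each such factor at $T=1$ is a nonzero element of $K$, independent of $P$.
\end{itemize}

\begin{Corollary}\label{cor:L}
The number of primes $P$ of degree $d$ for which $L_P^*(\phi;1)$ is not a $P$-adic unit is $O(q^{(1-\delta_r)d})$.
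\end{Corollary}
\begin{proof}
If $\deg h$ is large, then $h^{-1}\phi_th$ strictly raises the degree of every nonzero element of $\FF_q[\theta]$. So by the second fact we may assume that there is no torsion. Now apply the first fact and Theorem~\ref{thm:intro}.
\end{proof}

\subsubsection{Taelman's units}
Let $C$ be the Carlitz module, and let $\OO$ be the integral closure of $\FF_q[\theta]$ in $L$. Let $\tilde L$ be the Galois closure of $L/K$, and put $n=[\tilde L:K]$. We call $L$ {\em totally real} if no completion of $\tilde L$ above $\infty$ contains a $(q-1)$st root of $-\theta$. For $q>2$ this holds, for instance, when $\infty$ splits completely in $L$.

For such $L$ the Carlitz exponential is injective on $L_\infty=L\otimes_KK_\infty$, since the periods lie in $(-\theta)^{1/(q-1)}K_\infty$. By Taelman's theorem \cite{Taelman}, $\exp_C^{-1}(\OO)$ is discrete and cocompact in $L_\infty$. So the module of units
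$$\UU=\OO\cap\exp_C(L_\infty)$$
is free of rank $[L:K]$ over $A$.

Let $P\in A$ be a monic prime which is unramified in $\tilde L$. Since $C_P\equiv\tau^{\deg P}$ modulo $P(\theta)$, the operator $C_{P^n-1}$ kills $\OO/P(\theta)\OO$. We therefore have a {\em Fermat quotient map}
$$\varphi_P:\UU/P\UU\to\OO/P(\theta)\OO,\qquad u\mapsto C_{P^n-1}(u)/P(\theta).$$
It is a linear map between spaces of the same dimension over $A/P=\FF_q[\theta]/P(\theta)$.

\begin{Corollary}\label{cor:reg}
Let $L$ be totally real. There is $\delta>0$, depending only on $n$, such that $\varphi_P$ is an isomorphism for all but $O(q^{(1-\delta)d})$ primes $P$ of degree $d$.
\end{Corollary}
\begin{proof}
The units of $L$ inject into those of $\tilde L$, and they still do so modulo $P$ for all but finitely many $P$. So we may assume that $L/K$ is Galois, with group $G$. The $K_\infty[G]$-module $\exp_C^{-1}(\OO)\otimes K_\infty=L_\infty$ is free of rank one. By the Noether--Deuring theorem there is $u\in\UU$ whose conjugates $\alpha=(\rho u)_{\rho\in G}$ are linearly independent over $A$. They are independent in our sense, because $A$ is the full endomorphism ring of $C$. Let $Q=\det(X_{\rho\rho'})_{\rho,\rho'\in G}$, which is a nonzero form of degree $n$.

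Let $P$ have degree $d$, and let $v$ be a good place above $P$ with Frobenius element $\sigma\in G$. Then $v$ has type $(d,\sigma)$. Apply Lemma~\ref{lem:quotient} with $a=P^n-1$. Here $\lambda=1$ and $\beta_j=\partial\alpha_j$. At $t=\theta$ we have $F=0$ and $a\equiv-1$. Hence, as row vectors,
$$\partial(C_a(\alpha))\equiv-(U\pi^{-1}+\partial\alpha)\big|_{t=\theta}\pmod v .$$
For each of the finitely many $\sigma$, apply the theorem to $\ell=Q(U\pi^{-1}+\partial\alpha)$, taking for $\PP$ the polynomials of total degree at most $n$. The corner $Q(U\pi^{-1})$ is nonzero. We find that, apart from $O(q^{(1-\delta)d})$ primes $P$,
$$\det\big(\varphi_P(\rho\rho'u)\big)_{\rho,\rho'}\not\equiv0\pmod v .$$

For such $P$, suppose that $\sum_{\rho'}c_{\rho'}\varphi_P(\rho'u)=0$ with $c_{\rho'}\in A/P$. Applying every $\rho\in G$ and reducing modulo $v$, we see that all $c_{\rho'}$ vanish. Thus $\varphi_P$ has rank $n$.
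\end{proof}

\subsection{Remarks}\label{ss:remarks}
Let $\phi$ be a Drinfeld module of generic characteristic for an arbitrary coefficient ring $A'$, over a finite separable extension $L$ of the fraction field $K'$ of $A'$. Choose $t\in A'$ such that $K'/\FF_q(t)$ is finite separable, and restrict $\phi$ to $\FF_q[t]$. A non-torsion point remains non-torsion, and a Wieferich place remains Wieferich. So Theorem~\ref{thm:intro} bounds the Wieferich places for $A'$, with the rank multiplied by $[K':\FF_q(t)]$.

Separability cannot be dropped. If $\phi$ and $\alpha$ are defined over $K$ and $L=K(\theta^{1/p})$, then every place of $L$ at which they are integral is Wieferich.

The exponent $1-\delta_r$ is surely not optimal. Our method says nothing about whether there are infinitely many Wieferich places.

\subsection{Reduction of the interpolation problem}\label{ss:proof}
We now prove Theorem~\ref{thm:main}. We may assume that $d>c_0$, and we discard the finitely many places at which $\ell$ is not integral. Let $m\geq0$ be the largest integer such that $d-m>\kappa m+c_0$, and put $D=d-m$. Then Theorem~\ref{thm:zero} applies, and
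\begin{equation}\label{eq:D}
m\leq D\leq(1-\delta)d+O(1).
\end{equation}

Take the coefficients of the values of $b$ on our basis of $\PP$ as unknowns. The solutions of size at most $w$ then form the kernel of a matrix $\mathcal M$ over $L$, whose $D$ rows are given by (\ref{eq:solution}). Its entries are integral at the remaining good places. Let $\Delta\in L^\times$ be a nonzero minor of $\mathcal M$ of the largest possible size, with $\Delta=1$ if $\mathcal M=0$.

\begin{Lemma}\label{lem:count}
The function $\Delta$ has $O(q^D)$ zeros of degree at least $d$.
\end{Lemma}
\begin{proof}
Let $\mathfrak d$ be an effective divisor which bounds the poles of $\theta$ and of all coefficients of $\Phi$, $\Phi'$ and $\ell$. In (\ref{eq:Lambda}), each of the twists $0,\dots,D-1$ of $\Phi$ or $\Phi'$ occurs once. So the coefficients of $\Lambda_k$ are polynomials in $t$ of degree $O(D)$, whose own coefficients have poles bounded by $(w+1)q^D\mathfrak d$.

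An entry in row $k$ of $\mathcal M$ is the value at $\theta_k$ of such a polynomial times a power $t^a$, where $a=O(D)$. Its poles are therefore bounded by $O(q^D+Dq^k)\mathfrak d$. Summing over the rows, we find that the polar divisor of $\Delta$ has degree $O(Dq^D)$. The divisor of zeros has the same degree, and $D\leq d$.
\end{proof}

\begin{Lemma}\label{lem:frob}
Let $v$ be good of type $(d,\sigma)$ and satisfy (\ref{eq:bad}). Then the functional
$$b_v:\PP\to k_v[t],\qquad f\mapsto f(\Phi_{D,d})\bmod v$$
has size at most $w$ and lies in the kernel of $\mathcal M\bmod v$.
\end{Lemma}
\begin{proof}
The bound on the size follows from $\deg\Phi_{D,d}\leq m/r+1$. By (\ref{eq:period}) and (\ref{eq:Lambda}), we have modulo $v$
$$b_v(\Lambda_k)=\ell^{(k)}(\Phi'_{0,k}\Phi_{k,d})=\ell^{(k)}(\Phi_{k,d+k})=\ell(\Phi_{0,d})^{(k)}.$$
The value of this at $t=\theta_k$ is the $q^k$th power of the left side of (\ref{eq:bad}).
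\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{ss:end}
By (\ref{eq:D}) and Lemma~\ref{lem:count}, it suffices to show that every good place $v$ of type $(d,\sigma)$ which satisfies (\ref{eq:bad}) is a zero of $\Delta$. Suppose instead that $\Delta$ is a unit at $v$. By Cramer's rule, the kernel of $\mathcal M$ has a basis $b^1,\dots,b^n$ with entries in $\OO_v$ which reduces to a basis of the kernel of $\mathcal M\bmod v$. By Lemma~\ref{lem:frob}, $b_v$ is a $k_v$-linear combination of the reductions of the $b^i$.

Consider the linear equations
$$b^i(\sS W_\mu)=0\qquad(1\leq i\leq n,\ |\mu|=e)$$
in an unknown form $W$ from $\PP_{0,e}$. Their coefficients lie in $\OO_v[t]$. By Theorem~\ref{thm:zero} they have a nonzero solution over $E$. The rank of a matrix cannot increase under reduction, so they have a nonzero solution $W$ over $k_v(t)$. For this $W$ and $|\mu|=e$ we get, modulo $v$,
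$$0=b_v(\sS W_\mu)=W_\mu(\Phi_{D,d}\Phi_{0,D})=W_\mu(\Phi_{0,d}).$$
By (\ref{eq:Wmu}), this says that $W(FZ-Z\pi)$ vanishes identically in $Z$, where $F=\Theta_{0,d}\bmod v$. But $Z\mapsto FZ-Z\pi$ is an invertible linear substitution, by Lemma~\ref{lem:growth}. Hence $W=0$, a contradiction. \qed

\end{document}
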